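\documentclass[11pt]{amsart}

\title{Undecidability of membership problems for the direct product with $\mathbb{Z}$ of a group with decidable rational subset membership}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}


\begin{document}

\begin{abstract}
The rational subset membership problem for a finitely generated group $G$ asks whether a given element of $G$ is the label of an accepting path in a given finite automaton over $G$. The submonoid membership problem and the knapsack problem are special cases of it. We construct a finitely presented group $G$ such that all three problems are decidable for $G$ and undecidable for $G\times\Z$. The undecidability holds for a fixed submonoid and a fixed product of cyclic submonoids. This answers the question of M. Lohrey and B. Steinberg on rational subsets of direct products with $\Z$, and the questions of C. Bodart on the other two problems. The group is $(\Z[1/q]^d\rtimes\Z)*\Z$ with $d$ sufficiently large. For rational subsets and submonoids, $d=2$ is enough. Decidability is proved by a reduction to B\"uchi arithmetic, and undecidability by encoding Diophantine equations and Turing machines.
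\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

We study what happens to membership problems when a finitely generated group $G$ is replaced by $G\times\Z$. A subset of $G$ is {\it rational} if it is the set of labels of accepting paths in a finite automaton whose edges are labelled by elements of $G$. In the {\it rational subset membership problem} one is given such an automaton and an element $g$, and has to decide whether $g$ lies in the subset. Restricting to finitely generated submonoids gives the {\it submonoid membership problem}. Restricting to products $g_1^*\cdots g_m^*$ of cyclic submonoids $g_i^*=\{1,g_i,g_i^2,\ldots\}$ gives the {\it knapsack problem} of \cite{MNU}. In each of the three problems the subset is part of the input.

Arbitrary direct products do not preserve decidability of these problems. For the first two this follows from the theorem of K.A. Mikhailova \cite{Mik} on the product of two free groups, and for the third it was proved in \cite{KLZ}. For an abelian factor the known results are positive. Rational subset membership is decidable in the product of a free group and an abelian group \cite{KSS}. M. Lohrey and B. Steinberg \cite{LS} extended this to all groups obtained from the trivial group by free products, finite extensions and direct products with $\Z$. They asked in \cite[Section 5]{LS} whether decidability of rational subset membership always passes from $G$ to $G\times\Z$. C. Bodart repeated the question and posed it for the submonoid membership and knapsack problems as well (\cite{Bod}, second part of Question B).

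The closest negative result follows from the papers of D. Shafrir \cite{Sha} and R. Dong \cite{Dong}. Submonoid membership is decidable in $(\Z/2\Z)\wr\Z^2$ and undecidable in its product with a certain virtually abelian group. However, it remains decidable in the product with any $\Z^k$, and rational subset membership is undecidable already in $(\Z/2\Z)\wr\Z^2$.

We answer the three questions by one example. Fix an integer $q\geq2$. Let $\Gamma_d=\Z[1/q]^d\rtimes\Z$ be the group of pairs with multiplication $(v,\ell)(v',\ell')=(v+q^{\ell}v',\ell+\ell')$. It has the presentation
$$
\Gamma_d=\langle a_1,\ldots,a_d,t\mid [a_i,a_j]=1,\ ta_it^{-1}=a_i^q\rangle ,
$$
where $t=(0,1)$ and the $a_i$ correspond to the standard basis vectors. Put $G_d=\Gamma_d*\langle u\rangle$, with $u$ of infinite order. We prove that rational subset membership is decidable in $\Gamma_d$ and $G_d$ for every $d$, and that for large $d$ all three problems are undecidable in $G_d\times\Z$.

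The group $\Gamma_1$ is the Baumslag--Solitar group $BS(1,q)$. For it, decidability is due to M. Cadilhac, D. Chistikov and G. Zetzsche \cite{CCZ}. We use their idea of splitting a run of an automaton into a thin run and cycles. For $d>1$ the values of the cycles form a submonoid of a space of dimension greater than one, and we handle it by a convexity argument (Lemma \ref{le:mixed}). B\"uchi arithmetic was applied to the knapsack problem in $BS(1,q)$ in \cite{LZ}.

The factor $\Z$ matters for the following reason. The element $t^{\ell}a_i^{m}t^{-\ell}$ of $\Gamma_d$ determines only the number $q^{\ell}m$, whereas an additional coordinate can record $m$ itself. This coordinate supplies just one equation. In Section \ref{sec:2} we show that one such equation is enough to express any Diophantine condition.

\section{Diophantine equations and systems with powers}
\label{sec:2}

Throughout, $\N=\{0,1,2,\ldots\}$ and $\Pow=\{1,q,q^2,\ldots\}$. Let $S\subseteq\N$ be a recursively enumerable set.

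\subsection{Skolem systems}
\label{ssec:1}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, the set $S$ is Diophantine. Introduce a new unknown for every product in its defining equation. The result is a {\it Skolem system}: a finite system of linear equations with integer coefficients and equations $z=xy$, in unknowns $x_0,x_1,\ldots$ ranging over $\N$. It has a solution with $x_0=\upsilon$ if and only if $\upsilon\in S$. Such systems were used in \cite{KLZ} and \cite{Rom} to obtain fixed undecidable subsets of nilpotent groups. As in those papers, the parameter $\upsilon$ will enter only the element to be tested.

We first replace multiplication by multiplication by powers of $q$. Arguments of this kind go back to J. Denef \cite{Den} and T. Pheidas \cite{Phe}.

\begin{lemma}
\label{le:mult}
Numbers $x,y,z\in\N$ satisfy $z=xy$ if and only if there are $P,Q,R\in\Pow$ and $w,w'\in\N$ such that
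$$
y\leq R,\qquad Rx+z+1<P,
$$
$$
Q-1=y(P-1)+w(P-1)^2,\qquad (Q-1)x=z(P-1)+w'(P-1)^2.
$$
\end{lemma}
Proof.
The inequalities place $xy$ and $z$ in the interval $[0,P-1)$. The two equations imply that $P-1$ divides $xy-z$. Hence $z=xy$. Conversely, let $z=xy$. Choose $R$ and $P$ satisfying the inequalities and put $Q=P^y$. The binomial expansion of $(1+(P-1))^y$ gives $w$, and we take $w'=wx$.
\hfill $\square$

\medskip
Apply the lemma to each product in the Skolem system. Turn the inequalities into equations by adding unknowns, and introduce unknowns for $Py$, $Pw$, $P(Pw)$ and so on. A power $P$ occurring as a summand is written as $Px$ with the condition $x=1$. We obtain a system in unknowns $x_0,\ldots,x_n\in\N$ and finitely many unknowns $P_i\in\Pow$. It consists of linear equations
\begin{equation}
\label{eq:lin}
\alpha_0x_0+\cdots+\alpha_nx_n=\beta
\end{equation}
with integer coefficients and of equations
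\begin{equation}
\label{eq:shift}
x_j''=P_j'x_j',\qquad j=1,\ldots,s,
\end{equation}
where $x_j',x_j''$ are among the $x_i$ and $P_j'$ is among the $P_i$. This system still has a solution with $x_0=\upsilon$ exactly when $\upsilon\in S$.

\subsection{Combining equalities between powers}
\label{ssec:2}
The next lemma lets a single equation impose several equalities between powers of $q$, even in the presence of a small additional term.

\begin{lemma}
\label{le:coef}
For every $k\geq1$ there are integers $c_1,\ldots,c_k$ with the following property. If $A_1,A_1',\ldots,A_k,A_k'\in\Pow$ and $A_j\neq A_j'$ for some $j$, then
$$
\Big|\sum_{i=1}^kc_i(A_i-A_i')\Big|\geq A_j'.
$$
\end{lemma}
Proof.
The set $D=\{0,1,q^{-1},q^{-2},\ldots\}$ is compact. Hence so is the set $C$ of all $\theta\in(D-D)^k$ with $\max_i|\theta_i|\geq1/2$, and $C$ consists of nonzero rational vectors. Take real numbers $\gamma_1,\ldots,\gamma_k$ linearly independent over $\mathbb{Q}$. The function $|\sum\gamma_i\theta_i|$ has no zero on $C$. After multiplying the $\gamma_i$ by a large number, it is at least $k+1$ on $C$. Put $c_i=\lfloor\gamma_i\rfloor$. Since $|\theta_i|\leq1$, we have $|\sum c_i\theta_i|\geq1$ on $C$.

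Let $A$ be the largest member of any pair $(A_i,A_i')$ with $A_i\neq A_i'$. The vector with coordinates $(A_i-A_i')/A$ lies in $C$. So the sum in the statement has absolute value at least $A\geq A_j'$.
\hfill $\square$

\subsection{Reduction to a single unweighted equation}
\label{ssec:3}
Let $J$ be a finite set divided into parts $J_0,\ldots,J_r$. Given vectors $b,w_0,\ldots,w_r,v_j\in\Z^d$ and integers $\lambda_j$ $(j\in J)$, consider the system
\begin{equation}
\label{eq:W}
\sum_{i=0}^r\pi_i\Big(w_i+\sum_{j\in J_i}\eta_jv_j\Big)=\upsilon b,
\end{equation}
\begin{equation}
\label{eq:U}
\sum_{j\in J}\lambda_j\eta_j=\upsilon .
\end{equation}
Here $\pi_0=1$, the {\it power unknowns} $\pi_1,\ldots,\pi_r$ range over $\{q^{\ell}:\ell\in\Z\}$, and the $\eta_j$ range over $\N$. In all $d$ coordinates of (\ref{eq:W}) the unknown $\eta_j$ carries the same weight $\pi_i$. Only in (\ref{eq:U}) is this weight removed.

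\begin{lemma}
\label{le:normal}
For every recursively enumerable set $S$ the above data can be chosen, with all $v_j\neq0$, so that for $\upsilon\in\N$ the system (\ref{eq:W}), (\ref{eq:U}) is solvable if and only if $\upsilon\in S$.
\end{lemma}
Proof.
Call the unknowns $\eta_j$ with $j\in J_0$ {\it plain}. Since $d$ is not restricted, (\ref{eq:W}) can express any finite list of conditions of the following two kinds.

(a) A linear equation or inequality with integer coefficients between power unknowns, plain unknowns and $\upsilon$. An inequality uses an additional plain unknown. We impose $\pi_i\geq1$ for all $i$, so the power unknowns take values in $\Pow$. We also give each of them a plain copy, through which it can enter (\ref{eq:U}).

(b) An equation $\pi_i\eta=X$, where $X$ is a power or plain unknown and $\eta$ is a new unknown with index in $J_i$. We write $X/\pi_i$ for $\eta$ and call it a {\it quotient}. It is an integer between $0$ and $X$, and it can enter (\ref{eq:U}).

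Start from the system (\ref{eq:lin}), (\ref{eq:shift}). Take plain unknowns $X_0,\ldots,X_n$, and let $X_j',X_j''$ be those corresponding to $x_j',x_j''$. Let $\mathcal{U}$ be the set of power unknowns consisting of the $P_i$ and $R,B,Y,U_0,\ldots,U_s,V_1,\ldots,V_s$. We want them to satisfy
\begin{equation}
\label{eq:rel}
B=R\cdot R,\quad Y=R\cdot U_0,\quad U_{j-1}=B\cdot U_j,\quad U_j=P_j'\cdot V_j\quad(1\leq j\leq s).
\end{equation}
These relations are not of the permitted kinds and will be deduced from (\ref{eq:U}).

Take further power unknowns $H$ and $\widehat{W}$, $W\in\mathcal{U}$. Impose the equation $\sum\alpha_iX_i=\beta U_0$ for each equation (\ref{eq:lin}), and the inequalities
\begin{equation}
\label{eq:b1}
X_i<Y,\qquad P_i\leq R,\qquad \upsilon<R,
\end{equation}
\begin{equation}
\label{eq:b2}
\upsilon+X_0+\sum_{j=1}^s(X_j'+X_j'')<H\leq\widehat{W}\qquad(W\in\mathcal{U}).
\end{equation}
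Introduce the quotients $X_i/U_0$ for all $i$, and all the quotients written below. Let $(A_1,A_1'),\ldots,(A_k,A_k')$ be the list consisting of the pairs $(\widehat{W}/W,H)$ for $W\in\mathcal{U}$ and the pairs $(\widehat{W}/W_1,\widehat{W}_2)$ for the relations $W=W_1\cdot W_2$ in (\ref{eq:rel}). Put
$$
\Delta=X_0/U_0-\upsilon+\sum_{j=1}^s\big(X_j''/U_j-X_j'/V_j\big).
$$
With the coefficients of Lemma \ref{le:coef}, we take for (\ref{eq:U}) the equation
\begin{equation}
\label{eq:one}
\Delta+\sum_{i=1}^kc_i(A_i-A_i')=0.
\end{equation}
Each $\eta_j$ occurs in a condition of kind (a) or (b), so $v_j\neq0$.

Suppose that this system has a solution. An integer quotient of two powers of $q$ lies in $\Pow$, so all $A_i,A_i'$ lie in $\Pow$. By (\ref{eq:b2}) we have $|\Delta|<H\leq A_i'$ for every $i$. Lemma \ref{le:coef} and (\ref{eq:one}) therefore give $A_i=A_i'$ for all $i$, and then $\Delta=0$. The pairs of the first type give $\widehat{W}=HW$, after which the pairs of the second type give (\ref{eq:rel}).

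The numbers $x_i=X_i/U_0$ satisfy (\ref{eq:lin}). By (\ref{eq:rel}), the equality $\Delta=0$ reads
$$
(x_0-\upsilon)+\sum_{j=1}^sB^j(x_j''-P_j'x_j')=0.
$$
By (\ref{eq:b1}) we have $x_i<R$, so $x_0$, $\upsilon$, $x_j''$ and $P_j'x_j'$ all lie in $[0,B)$. Thus each bracket has absolute value less than $B$. Reducing modulo $B$ repeatedly, we see that all the brackets vanish. Hence $\upsilon\in S$.

Conversely, take a solution of (\ref{eq:lin}), (\ref{eq:shift}) with $x_0=\upsilon$. Choose $R\in\Pow$ larger than all $x_i$ and $P_i$, and put
$$
B=R^2,\quad U_j=B^{s+1-j},\quad V_j=U_j/P_j',\quad Y=RU_0,\quad X_i=U_0x_i.
$$
Choose $H\in\Pow$ large enough for (\ref{eq:b2}) and put $\widehat{W}=HW$. Then all quotients are integers and all conditions hold.
\hfill $\square$

\section{Auxiliary assertions}
\label{sec:3}

Let $\mathcal{A}$ be a finite directed graph with set of states $Q$ and set of edges $E$. Each edge $e$ has an origin $o(e)$, a terminus $\tau(e)$ and a {\it drift} $\delta(e)\in\{-1,0,1\}$. The drift of a walk is the sum of the drifts of its edges. The {\it cover} of $\mathcal{A}$ has vertices $(p,\ell)\in Q\times\Z$ and edges $(e,\ell)$ from $(o(e),\ell)$ to $(\tau(e),\ell+\delta(e))$. We call $\ell$ the {\it level}.

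The {\it weight} of a finitely supported function $f\colon E\times\Z\to\Z$ is the vector $F(f)\in\Z[1/q]^E$ with coordinates
$$
F_e(f)=\sum_{\ell}f(e,\ell)q^{\ell}.
$$
For a walk $\gamma$ in the cover, $[\gamma]$ denotes the function counting the uses of each edge, and $F(\gamma)=F([\gamma])$. Shifting a walk up by one level multiplies its weight by $q$. A function is {\it balanced} if inflow equals outflow at every vertex. A nonnegative balanced function is a sum of simple cycles. If its support is connected, then by Euler's theorem it equals $[\gamma]$ for a closed walk $\gamma$.

A set $K\subseteq E$ is {\it mixed} if the graph formed by its edges is strongly connected and has both a cycle of positive drift and a cycle of negative drift. Let $\Lambda_K$ be the group generated by the weights of closed walks in the cover of $K$. It is a $\Z[1/q]$-module, and its coordinates outside $K$ are zero.

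\begin{lemma}
\label{le:mixed}
For a mixed set $K$ one can compute generators of the group $\Lambda_K\cap\Z^E$ and an integer $\rho_K$ with the following property. Let $p_0$ be a state of $K$, let $h\in\Z$, and let $F\in\Lambda_K$ satisfy $F_e\geq\rho_Kq^h$ for all $e\in K$. Then $F$ is the weight of a closed walk through $(p_0,h)$.
\end{lemma}
Proof.
All walks in this proof lie in $K$ or its cover. We may treat each $p_0$ separately and, after a shift, assume $h=0$.

Since $K$ is mixed, we can find closed walks $\alpha^+$ and $\alpha^-$ at $p_0$ with drifts $n$ and $-n$ for some $n\geq1$. Given an edge $e\in K$, take a closed walk at $p_0$ through $e$, repeat it $n$ times, and cancel its drift by copies of $\alpha^+$ or $\alpha^-$. Thus $e$ lies on a closed walk at $p_0$ of drift zero. It follows that every edge of the cover lies on a closed walk, so reachability in the cover is symmetric.

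{\it Computation of $\Lambda_K$.} Any balanced function becomes nonnegative after adding suitable closed walks. So $\Lambda_K$ is the set of weights of all balanced functions on the cover of $K$. Write such a function as a vector of Laurent polynomials $f_e=\sum_{\ell}f(e,\ell)X^{\ell}$. The balance conditions are
\begin{equation}
\label{eq:bal}
\sum_{e\in K,\ \tau(e)=p}X^{\delta(e)}f_e=\sum_{e\in K,\ o(e)=p}f_e\qquad(p\in Q).
\end{equation}
Generators of the solution module of a homogeneous linear system over $\Z[X,X^{-1}]$ are computable \cite{BCM}. Substituting $X=q$ and clearing denominators, we obtain integer vectors that generate $\Lambda_K$ as a module. By the Smith normal form, the group they span is $\bigoplus\Z n_ib_i$, where the $b_i$ are part of a basis of $\Z^E$ and $n_i\geq1$. Replacing each $n_i$ by its largest divisor prime to $q$ gives $\Lambda_K\cap\Z^E$.

{\it The cone of weights.} Let $\Sigma$ be the set of weights of closed walks at $(p_0,0)$. It is closed under addition. Let $C$ be the real convex cone it generates. Both $C$ and $\Lambda_K$ lie in the subspace $W\subseteq\mathbb{R}^K$ defined by (\ref{eq:bal}) with $X=q$.

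If $\gamma$ is any closed walk in the cover, then some closed walk $\gamma_0$ at $(p_0,0)$ meets a shift of $\gamma$. Hence there is $k\in\Z$ such that $F(\gamma_0)+jq^kF(\gamma)\in\Sigma$ for all $j\in\N$. Consequently $\Sigma$ generates $\Lambda_K$ as a module, and the closure $\overline{C}$ contains the weight of every closed walk.

We claim that $\overline{C}$ contains every $x\in W$ with all coordinates positive. Put $m_p=\sum_{o(e)=p}x_e$. Consider all walks $\gamma$ of length $N$ in the cover that start at level $0$, in any state. If $\gamma$ lies over $e_1\cdots e_N$, let $\ell(\gamma)$ be its final level and put
$$
\mu(\gamma)=m_{o(e_1)}\prod_{i=1}^N\frac{x_{e_i}}{m_{o(e_i)}}.
$$
Since $x\in W$, we have $\sum_{\tau(e)=p}q^{\delta(e)}x_e=m_p$. Induction on $N$ now gives
\begin{equation}
\label{eq:avg}
\sum_{\gamma}\mu(\gamma)=\sum_pm_p,\qquad
\sum_{\gamma\text{ ends in }p}\mu(\gamma)q^{\ell(\gamma)}=m_p,\qquad
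\sum_{\gamma}\mu(\gamma)F(\gamma)=Nx.
\end{equation}
Close up each $\gamma$ as follows. Go to the state $p_0$ by a simple path of $K$, repeat $\alpha^+$ or $\alpha^-$ until the level lies in $[0,n)$, and return to the initial vertex of $\gamma$. The last part exists by symmetry of reachability and can be chosen from a fixed finite list. Summing a geometric progression, we see that the added weight has norm at most $c(1+q^{\ell(\gamma)})$, where $c$ does not depend on $\gamma$ or $N$. By (\ref{eq:avg}), the weights of the resulting closed walks, taken with coefficients $\mu(\gamma)$, add up to $Nx+O(1)$. Dividing by $N$ and letting $N\to\infty$ proves the claim.

A convex subset of $W$ has the same interior as its closure. So every positive vector of $W$ lies in the interior of $C$ relative to $W$.

{\it Construction of the walk.} Let $\omega$ be the lift of $\alpha^-\alpha^+$ at $(p_0,0)$ and let $w=F(\omega)$. This closed walk passes through $(p_0,-n)$. Joining it with its shifts by $-n,\ldots,-(L-1)n$, we get a closed walk $\omega_L$ through $(p_0,0)$ and $(p_0,-Ln)$ of weight
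$$
w_L=(1+q^{-n}+\cdots+q^{-(L-1)n})w.
$$
The vectors $w_L$ converge to a vector $w_{\infty}\leq2w$. Take $\rho_K$ larger than all coordinates of $2w$.

Let $F$ be as in the statement. Then $F-w_{\infty}$ is a positive vector of $W$. Hence there is a finite set $\Sigma_0\subseteq\Sigma$ such that $F-w_{\infty}$ lies in the interior, relative to $W$, of the cone $C_0$ generated by $\Sigma_0$. As $\Z[1/q]$ is Noetherian, we can enlarge $\Sigma_0$ so that it contains $w$ and generates the module $\Lambda_K$.

The lattice $\Z\Sigma_0$ has only finitely many points of the form $\sum_{\sigma\in\Sigma_0}\theta_{\sigma}\sigma$ with $0\leq\theta_{\sigma}<1$. Choose $z\in\N\Sigma_0$ whose sum with each of them lies in $\N\Sigma_0$. Separating the integer parts of coefficients shows that
$$
(z+C_0)\cap\Z\Sigma_0\subseteq\N\Sigma_0\subseteq\Sigma .
$$
For large $L$ the vector $q^{Ln}(F-w_L)$ lies in $\Z\Sigma_0$, because $q^{Ln}F$ does and $q^{Ln}w_L$ is an integer multiple of $w$. It also lies in $z+C_0$, because $F-w_L-q^{-Ln}z$ tends to $F-w_{\infty}$. Therefore $F-w_L$ is the weight of a closed walk at $(p_0,-Ln)$. Inserting this walk into $\omega_L$ finishes the proof.
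\hfill $\square$

\medskip
Fix an integer $\rho\geq1$ not less than any $\rho_K$, and put $T=|Q|+1+3\rho|E|$. A walk in the cover is {\it thin} if it uses each edge $(e,\ell)$ at most $T$ times. On each simple cycle $c$ of $\mathcal{A}$ of drift zero choose a state $p_c$, and let $F(c)$ be the weight of the lift of $c$ at $(p_c,0)$.

A vector is {\it attached} to a walk $\sigma$ if it has the form $\sum_cF^c+\sum_KF^K$, where $c$ runs over these cycles, $K$ runs over the mixed sets, and each summand is either zero or satisfies the corresponding condition below.

(i) $F^c=mq^{\ell}F(c)$, where $m\in\N$ and $\sigma$ visits $(p_c,\ell)$.

(ii) $F^K\in\Lambda_K$ and $F^K_e\geq\rho q^{\ell}$ for all $e\in K$, where $\sigma$ visits $(p,\ell)$ for some state $p$ of $K$.

\begin{lemma}
\label{le:thin}
If $F$ is attached to $\sigma$, then $F(\sigma)+F$ is the weight of a walk with the same endpoints as $\sigma$. Conversely, for every walk $\gamma$ there is a thin walk $\sigma$ with the same endpoints such that $F(\gamma)-F(\sigma)$ is attached to $\sigma$. If $\gamma$ stays at nonnegative levels, then so does $\sigma$, and the summands $F^K$ lie in $\N^E$.
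\end{lemma}
Proof.
Each nonzero summand of an attached vector is the weight of a closed walk through a vertex of $\sigma$. This is clear in case (i) and is Lemma \ref{le:mixed} in case (ii). Inserting these closed walks into $\sigma$ proves the first assertion.

Now let $\gamma$ be given. For each state $p$ visited by $\gamma$, let $h_p$ be the lowest level at which it is visited. Cut $\gamma$ at one visit to each $(p,h_p)$ and erase the loops in each piece. We get a walk $\sigma$ with the same endpoints that visits every $(p,h_p)$ and uses each edge at most $|Q|+1$ times. The function $f=[\gamma]-[\sigma]$ is nonnegative and balanced. Put $\bar f(e)=\sum_{\ell}f(e,\ell)$.

Suppose that $0<\bar f(e)<\rho$ for some $e$, and choose $\ell$ with $f(e,\ell)>0$. The component of the support of $f$ containing $(e,\ell)$ has a vertex on $\sigma$, since the support of $[\gamma]$ is connected. Take an Euler tour of this component from that vertex, and erase the loops before and after one passage through $(e,\ell)$. The resulting closed walk $\kappa$ contains $(e,\ell)$, uses each edge at most three times, and satisfies $[\kappa]\leq f$. Insert $\kappa$ into $\sigma$ and subtract $[\kappa]$ from $f$. After fewer than $\rho$ such steps we have $\bar f(e)=0$. No value of $\bar f$ ever increases. So after at most $\rho|E|$ steps in all, each $\bar f(e)$ is either $0$ or at least $\rho$, and $\sigma$ is thin.

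The function $\bar f$ is balanced on $\mathcal{A}$. Hence every connected component $K$ of its support is strongly connected, and the restriction $f_K$ of $f$ to the cover of $K$ is balanced. There are two cases.

Suppose that all cycles of $K$ have drift zero. Write $f_K$ as a sum of simple cycles of the cover. None of them visits a state at two different levels, so each is a lift of a simple cycle $c$ of $\mathcal{A}$. Its weight is $q^{\ell}F(c)$ with $\ell\geq h_{p_c}$, which is a positive integer multiple of $q^{h_{p_c}}F(c)$. This gives summands of type (i).

Suppose that $K$ has a simple cycle of nonzero drift. We have $\sum_{e\in K}\bar f(e)\delta(e)=0$, because $f_K$ is a sum of closed walks in the cover. Subtracting the given cycle from $\bar f|_K$ leaves a sum of cycles whose total drift has the opposite sign. Thus $K$ is mixed. The vector $F^K=F(f_K)$ lies in $\Lambda_K$, and $F^K_e\geq\rho q^h$ for $e\in K$, where $h$ is the least $h_p$ over the states of $K$. This is a summand of type (ii).

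The last assertion holds because $\sigma$ and $f$ use only edges of $\gamma$.
\hfill $\square$

\medskip
B\"uchi arithmetic is the first-order theory of $(\N,+,V_q)$, where $V_q(x)$ is the largest power of $q$ dividing $x\geq1$. It is decidable, and every relation recognized by a finite automaton reading base $q$ expansions in parallel is effectively definable in it \cite{BHMV}.

\begin{lemma}
\label{le:decide}
Given $\mathcal{A}$, states $p,p'$ and vectors $v(e)\in\Z^d$ $(e\in E)$, one can decide whether there is a walk $\gamma$ from $(p,0)$ to $(p',0)$ with $\sum_eF_e(\gamma)v(e)=0$.
\end{lemma}
Proof.
The equation is preserved by shifts, and every walk can be shifted to nonnegative levels. By Lemma \ref{le:thin}, the required walk exists if and only if there are a level $h\geq0$, a thin walk $\sigma$ from $(p,h)$ to $(p',h)$ staying at nonnegative levels, and a vector $F$ attached to $\sigma$ with all $F^K\in\N^E$, such that
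\begin{equation}
\label{eq:zero}
\sum_e\big(F_e(\sigma)+F_e\big)v(e)=0.
\end{equation}
We express this in B\"uchi arithmetic.

Encode a level $\ell$ by $q^{\ell}$ and a finite set of levels by the sum of the codes of its members. The set of such sums and the membership relation are recognized by automata. So we may quantify over levels and finite sets of levels. A finitely supported function $f\colon E\times\N\to\{0,\ldots,T\}$ is given by the sets $\{\ell:f(e,\ell)\geq i\}$, $1\leq i\leq T$, and $F_e(f)$ is the sum of their codes. We require that $f$ use no edge leading to level $-1$.

By Euler's theorem, $f=[\sigma]$ for a walk $\sigma$ from $(p,h)$ to $(p',h)$ if and only if adding one auxiliary edge from $(p',h)$ to $(p,h)$ gives a balanced function with connected support. Balance is a condition on adjacent levels, and connectedness is expressed by a quantifier over finite sets of vertices. The vertices visited by $\sigma$ are those of this support.

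In (i), the coefficient of $F(c)$ is any multiple of $q^{\ell}$, and divisibility by a power of $q$ is definable. In (ii), membership in $\Lambda_K\cap\Z^E$ is definable by addition from the generators of Lemma \ref{le:mixed}. The remaining conditions and (\ref{eq:zero}) are linear with rational coefficients. Thus we can effectively write the required sentence.
\hfill $\square$

\medskip
The last lemma turns an automaton into a submonoid. Recording the states in a free factor is the method of M. Lohrey and B. Steinberg \cite{LS}. The hypothesis on closed paths makes it work in the presence of the central factor. We regard $\Gamma_d\times\Z$ and $G_d$ as subgroups of $G_d\times\Z$ and put $s_i=u^itu^{-i}$.

\begin{lemma}
\label{le:monoid}
Let $L\subseteq\Gamma_d\times\Z$ be accepted by an automaton with states $1,\ldots,m$, initial state $1$ and final state $m>1$. Assume that the label of every nonempty closed path has a nontrivial $\Gamma_d$-component. Let $M$ be the submonoid of $G_d\times\Z$ generated by the elements $s_igs_j^{-1}$, one for each edge from $i$ to $j$ with label $g$. Then an element $g\in\Gamma_d\times\Z$ lies in $L$ if and only if $s_1gs_m^{-1}\in M$.
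\end{lemma}
Proof.
The product of the generators along a path from $i$ to $j$ with label $g$ is $s_igs_j^{-1}$. This proves one implication.

Conversely, write $s_1gs_m^{-1}$ as a product of generators and divide the corresponding sequence of edges into maximal paths. We get
\begin{equation}
\label{eq:nf}
s_1gs_m^{-1}=(s_{i_1}g_1s_{j_1}^{-1})\cdots(s_{i_k}g_ks_{j_k}^{-1}),\qquad j_{\nu}\neq i_{\nu+1},
\end{equation}
where $g_{\nu}$ labels a nonempty path from $i_{\nu}$ to $j_{\nu}$. The subgroups $u^i\Gamma_du^{-i}$, $i\in\Z$, generate their free product in $G_d$. Hence so do $\Gamma_d,\langle s_1\rangle,\ldots,\langle s_m\rangle$. Project (\ref{eq:nf}) to $G_d$ and omit the trivial factors from $\Gamma_d$. If $g_{\nu}$ is omitted, then $i_{\nu}\neq j_{\nu}$ by hypothesis. So both sides are in normal form for this free product. Comparing them gives $k=1$, $i_1=1$ and $j_1=m$. Then $g=g_1\in L$.
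\hfill $\square$

\section{Constructing subsets of $\Gamma_d\times\Z$ whose membership problem encodes a given recursively enumerable set}
\label{sec:4}

Fix a recursively enumerable set $S\subseteq\N$. We write the elements of $\Gamma_d\times\Z$ as triples $(v,\ell;k)$ and put $z=(0,0;1)$.

\bigskip
\paragraph{\bf Construction of a product of cyclic submonoids.}
Take the number $d$ and the system (\ref{eq:W}), (\ref{eq:U}) from Lemma \ref{le:normal}. Put
$$
h_j=(v_j,0;\lambda_j),\qquad k_i=(w_i,0;0),\qquad f=(b,0;1),
$$
and consider the sets
$$
Y_i=k_i\prod_{j\in J_i}h_j^*,\qquad \Theta=t^*(t^{-1})^*,\qquad L=Y_0\,\Theta\,Y_1\,\Theta\cdots Y_r\,\Theta .
$$
For an element of $L$, let $\eta_j$ be the exponent of $h_j$, and let $\ell_i$ be the total exponent of $t$ in the first $i$ factors $\Theta$. Then $\ell_0=0$, and $\ell_1,\ldots,\ell_{r+1}$ are arbitrary integers. Table 1 shows what the factors contribute to the three components.
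$$
\begin{array}{l|c|c|c}
\text{component}&\text{factor }Y_i&i\text{-th factor }\Theta&f^{\upsilon}\\ \hline
\text{first}&q^{\ell_i}\big(w_i+\sum_{j\in J_i}\eta_jv_j\big)&0&\upsilon b\\
\text{second}&0&\ell_i-\ell_{i-1}&0\\
\text{third}&\sum_{j\in J_i}\lambda_j\eta_j&0&\upsilon
\end{array}
$$
\begin{center} Table 1. \end{center}

The element equals $f^{\upsilon}$ exactly when $\ell_{r+1}=0$ and the numbers $\pi_i=q^{\ell_i}$ and $\eta_j$ satisfy (\ref{eq:W}) and (\ref{eq:U}). Hence $f^{\upsilon}\in L$ if and only if $\upsilon\in S$.

Move the factors $k_i$ to the right by the rule $kh^*=(khk^{-1})^*k$. This gives $L=g_1^*\cdots g_m^*\,k_0\cdots k_r$, where $m>1$ and each $g_i$ is conjugate to $t^{\pm1}$ or to some $h_j$. With $g(\upsilon)=f^{\upsilon}(k_0\cdots k_r)^{-1}$ we obtain
\begin{equation}
\label{eq:knap}
\upsilon\in S\iff g(\upsilon)\in g_1^*\cdots g_m^* .
\end{equation}

The set $g_1^*\cdots g_m^*$ is accepted by the automaton that has a loop $g_i$ at the state $i$ and an edge labelled $1$ from $i$ to $i+1$. Each $g_i$ has a nontrivial $\Gamma_d$-component, since all $v_j\neq0$. As $\Gamma_d$ is torsion-free, this automaton satisfies the hypothesis of Lemma \ref{le:monoid}.

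\bigskip
\paragraph{\bf Construction of a rational subset for $d=2$.}
Here we compare a computation with its own shift, following J. Endrullis, J. Shallit and T. Smith \cite{ESS}.

Take a Turing machine with a one-way infinite tape that accepts the unary input $\upsilon$ exactly when $\upsilon\in S$. Write configurations as words with one state symbol, padded on the right by blanks $\Box$. Let $\iota(\upsilon)$ be the initial state symbol followed by the input. For configurations of equal length, write $x\vdash y$ if $y$ follows from $x$ in one step. This relation is recognized by a finite automaton reading the two words in parallel.

Choose $\kappa$ so large that all these symbols and a separator $\#$ can be identified with distinct nonzero digits in base $q^{\kappa}$. Let $\mathrm{val}(\xi)$ be the number represented by a word $\xi$ in this base, with the least significant digit first. Consider the two-row words
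\begin{equation}
\label{eq:rows}
\begin{pmatrix}\Box^m\#\\0^{m+1}\end{pmatrix}
\begin{pmatrix}y_1\#\\x_0\#\end{pmatrix}\cdots
\begin{pmatrix}y_n\#\\x_{n-1}\#\end{pmatrix}
\begin{pmatrix}0^{|x_n|+1}\\x_n\#\end{pmatrix},
\end{equation}
where $m,n\geq0$, $x_{j-1}\vdash y_j$ for $1\leq j\leq n$, and $x_n$ is an accepting configuration. They form a regular language over the alphabet of columns. Let $L_0$ be its image under the map sending a column with upper digit $\alpha$ and lower digit $\beta$ to $a_1^{\alpha}a_2^{\beta}t^{\kappa}$. Define
$$
L'=L_0\,(t^{-\kappa})^*\,(a_2^{-1}z^{-1})^*\,(t^{-\kappa})^*\,(a_1^{-1}z)^*,\qquad
h(\upsilon)=a_1^{\mathrm{val}(\iota(\upsilon))}\,t^{\kappa|\iota(\upsilon)|}.
$$
We claim that
\begin{equation}
\label{eq:two}
\upsilon\in S\iff h(\upsilon)^{-1}\in L'.
\end{equation}

The product of $h(\upsilon)$ and the image of (\ref{eq:rows}) is $a_1^{\mathrm{val}(\xi)}a_2^{\mathrm{val}(\zeta)}t^{\kappa|\zeta|}$, where
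$$
\xi=\iota(\upsilon)\Box^m\#y_1\#\cdots y_n\#,\qquad
\zeta=0^{|\iota(\upsilon)|+m+1}x_0\#\cdots x_n\# .
$$
Multiply it on the right by $t^{-\kappa n_1}(a_2^{-1}z^{-1})^{m_2}t^{-\kappa n_2}(a_1^{-1}z)^{m_1}$. The result is trivial if and only if
$$
n_1+n_2=|\zeta|,\qquad m_1=m_2,\qquad \mathrm{val}(\xi)=m_1,\qquad \mathrm{val}(\zeta)=q^{\kappa n_2}m_2 .
$$
All symbols are nonzero digits. Hence such exponents exist exactly when $\xi=x_0\#\cdots x_n\#$, that is, when $x_0=\iota(\upsilon)\Box^m$ and $x_j=y_j$ for $1\leq j\leq n$. This says that $x_0,\ldots,x_n$ is an accepting computation on the input $\upsilon$. Every accepting computation can be written in this way with $m$ large enough, so (\ref{eq:two}) holds.

An automaton for $L'$ consists of an automaton for the words (\ref{eq:rows}) without empty transitions, followed by four states with one loop each. A nonempty closed path in the first part has a positive exponent of $t$. Each of the four loops has a $\Gamma_2$-component of infinite order. So the hypothesis of Lemma \ref{le:monoid} holds here too.

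\section{Main results}
\label{sec:5}

We begin with the positive result.

\begin{theorem}
\label{th:1}
For all $q\geq2$ and $d\geq1$, the rational subset membership problem is decidable in $\Gamma_d$ and in $G_d=\Gamma_d*\Z$.
\end{theorem}
Proof.
Let an automaton over $\Gamma_d$ and an element $g$ be given. After appending $g^{-1}$, we must decide whether some path from the initial state $p$ to a single final state $p'$ has label $1$. By subdividing edges we may assume that every label is one of $1$, $a_i^{\pm1}$, $t^{\pm1}$. Thus an edge $e$ has a label $(v(e),\delta(e))$ with $v(e)\in\Z^d$ and $\delta(e)\in\{-1,0,1\}$.

A path lifts to a walk $\gamma$ in the cover starting at level $0$. If $\gamma$ ends at level $\ell$, then the label of the path is $\big(\sum_eF_e(\gamma)v(e),\ell\big)$. Therefore Lemma \ref{le:decide} solves the problem for $\Gamma_d$.

If rational subset membership is decidable in two finitely generated groups, then it is decidable in their free product \cite{KSS}. It is decidable in $\Z\leq\Gamma_d$, so the assertion for $G_d$ follows.
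\hfill $\square$

\medskip
Together with the first construction of Section \ref{sec:4}, this answers the questions of \cite{LS} and \cite{Bod} on products with $\Z$.

\begin{theorem}
\label{th:2}
Let $q\geq2$ and let $d$ be sufficiently large. Then $\Gamma_d\times\Z$ contains a fixed product of cyclic submonoids with undecidable membership problem, and $G_d\times\Z$ contains a fixed finitely generated submonoid with undecidable membership problem.

Consequently, the rational subset membership, submonoid membership and knapsack problems are all decidable in the finitely presented group $G_d$ and all undecidable in $G_d\times\Z$. For the first and the third problem the same is true of the finitely presented metabelian group $\Gamma_d$.
\end{theorem}
Proof.
Let $S$ be recursively enumerable and not recursive, and take $d$, $g_1,\ldots,g_m$ and $g(\upsilon)$ from Section \ref{sec:4}. The element $g(\upsilon)$ is computable from $\upsilon$. By (\ref{eq:knap}), membership in $g_1^*\cdots g_m^*$ is undecidable. Lemma \ref{le:monoid} gives a finitely generated submonoid $M$ of $G_d\times\Z$, independent of $\upsilon$, such that $\upsilon\in S$ if and only if $s_1g(\upsilon)s_m^{-1}\in M$. So membership in $M$ is undecidable.

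These assertions pass to every $d'\geq d$ through the embeddings $\Gamma_d\leq\Gamma_{d'}$ and $G_d\leq G_{d'}$. The decidability assertions follow from Theorem \ref{th:1}, since finitely generated submonoids and products of cyclic submonoids are effectively rational.
\hfill $\square$

\medskip
For rational subsets and submonoids, the second construction gives an example with four generators and three relations.

\begin{proposition}
\label{pr:1}
For every $q\geq2$ the group
$$
G_2=\langle a_1,a_2,t,u\mid [a_1,a_2]=1,\ ta_1t^{-1}=a_1^q,\ ta_2t^{-1}=a_2^q\rangle
$$
has decidable rational subset membership problem, while $G_2\times\Z$ contains a fixed finitely generated submonoid with undecidable membership problem. The group $\Gamma_2\times\Z$ contains a fixed rational subset with undecidable membership problem.
\end{proposition}
Proof.
Decidability is a case of Theorem \ref{th:1}. For a nonrecursive $S$, membership in the rational subset $L'$ of $\Gamma_2\times\Z$ is undecidable by (\ref{eq:two}). Lemma \ref{le:monoid} applied to $L'$ gives the submonoid.
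\hfill $\square$

\medskip
Our arguments do not determine whether rational subset membership is decidable in $BS(1,q)\times\Z$. They also do not give the least $d$ for which the knapsack problem in $\Gamma_d\times\Z$ is undecidable.

\end{document}
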